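\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal Online Embeddings\\ into Euclidean Space and Ultrametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online metric embedding sees the points of a metric space one at a time, and must fix the image of each point when it arrives. Bhore, Filtser, and T\'oth (2024) gave a deterministic online embedding into Euclidean space with distortion $O(\ddim)\cdot\min\{\sqrt{\log\Phi},\sqrt n\}$, where $n$ is the number of points, $\Phi$ is the aspect ratio, and $\ddim$ is the doubling dimension. We determine the optimal distortion up to a universal constant factor, as a function of all three parameters.

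Our first result is a deterministic embedding that attains this optimum with no prior knowledge. On general metrics its distortion is $O(\sqrt n)$, which matches the lower bound of Newman and Rabinovich (2020), and also $O(\log n\sqrt{\log\Phi/\log\log n})$. Our second result is an optimal stochastic online embedding into ultrametrics. Its expected distortion is both $O(n)$ and $O(\log n\log\Phi/\log\log n)$, which closes the gap left by Bartal, Fandina, and Umboh (2020). Our third result is the matching lower bound for both problems. The Euclidean lower bound extends to dominating stochastic embeddings, answering a question of Bhore et al. We also obtain the optimal deterministic distortion into $L_p$ for every $1<p<\infty$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

An online algorithm receives its input piece by piece and cannot revise what it has already decided. Against an \emph{adaptive adversary}, each piece may depend on the earlier decisions. Against an \emph{oblivious adversary}, the input is fixed before the algorithm tosses its coins. When the input consists of points in a metric space, one would like to move them to a simpler space first. Offline, any $n$ points embed with distortion $O(\log n)$ into Euclidean space \cite{Bou85}, and with expected distortion $O(\log n)$ into ultrametrics \cite{FRT04}. This paper determines what becomes of these two theorems in the online model.

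\begin{definition}[Online Embedding]
Distinct points $x_1,x_2,\dots$ of a metric space $(X,d_X)$ arrive in order, each with its distances to its predecessors. An \emph{online embedding} into $(Y,d_Y)$ fixes $f(x_t)\in Y$ before seeing $x_{t+1}$. Its \emph{distortion} is the largest value of $d_Y(f(x),f(y))/d_X(x,y)$ divided by the smallest. An online embedding into \emph{ultrametrics} fixes the distances from $x_t$ to its predecessors, so that they form an ultrametric at all times.

A stochastic online embedding is \emph{dominating} if it never decreases a distance. Its \emph{expected distortion} on a fixed sequence is then $\max_{x\ne y}\E[d_Y(f(x),f(y))]/d_X(x,y)$. It is \emph{non-expansive} if it never increases a distance, and then its expected distortion is the maximum of the reciprocal ratio.
\end{definition}

\smallskip\noindent\textbf{Online Embeddings into Euclidean Space.}
Indyk, Magen, Sidiropoulos, and Zouzias \cite{IMSZ10} gave a randomized embedding into $\ell_2$ with distortion $O(\log n\sqrt{\log\Phi})$. Here the \emph{aspect ratio} $\Phi$ is the largest distance divided by the smallest nonzero distance. Newman and Rabinovich \cite{NR20} proved a deterministic lower bound of $\Omega(\sqrt n)$ and conjectured a polynomial upper bound. Bhore, Filtser, and T\'oth \cite{BFT24} proved the conjecture with a deterministic embedding of distortion
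\[
O(\ddim)\cdot\min\{\sqrt{\log\Phi},\sqrt n\},
\]
where $\ddim$ is the doubling dimension. For general metrics this is $O(\sqrt n\log n)$. They showed that their bound is tight for constant $\ddim$. They asked whether the factor $\ddim$ can be lowered to $\sqrt{\ddim}$, and whether dominating stochastic embeddings can do better than deterministic ones.

\smallskip\noindent\textbf{Online Embeddings into Ultrametrics.}
Bartal's construction \cite{Bar96} can be run online, with expected distortion $O(\log n)\cdot\min\{\log\Phi,n\}$ \cite{IMSZ10,BFU20}. For doubling metrics, $O(\ddim\cdot\log\Phi)$ is achievable \cite{BFT24}. The known lower bounds are $\Omega(\min\{n,\log\Phi\})$ \cite{IMSZ10} and $\Omega(\log n\log\Phi/\log\log n)$ \cite{BFU20}. Thus the following is open for both host spaces, even in terms of $n$ alone.

\begin{question*}
What is the optimal online distortion as a function of $n$, $\Phi$, and $\ddim$?
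\end{question*}

\subsection{Our Results}

We answer this question up to constant factors. Logarithms are in base $2$. For $n\ge2$, $\Phi\ge2$, and $\ddim\ge1$, an \emph{$(n,\Phi,\ddim)$-sequence} has at most $n$ points, aspect ratio at most $\Phi$, and doubling dimension at most $\ddim$. Put
\begin{equation}\label{eq:params}
\begin{aligned}
k&=\min\{n,\log\Phi\}, & h&=\log\frac{2n}{k},\\
m&=\min\{\ddim,\,h,\,\Phi\},\qquad & \kappa&=\min\Big\{k,\ \log\frac{2\Phi}{m},\ \frac{hk}{m\log(2m)}\Big\}.
\end{aligned}
\end{equation}
Informally, there are $k$ distance scales with a budget of $2^h$ points each. The effective dimension is $m$, and $\kappa$ is the number of scales in which an adversary can make full use of it. The optimal distortion turns out to be $\Theta(m\sqrt\kappa)$ for $\ell_2$ and $\Theta(m\kappa)$ for ultrametrics. In this notation, the Euclidean bound of \cite{BFT24} is $O(\ddim\sqrt k)$. Table~\ref{tab:results} lists the main special cases.

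\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Host space & Parameters & Previous upper bound & Optimal bound (this paper)\\ \hline\hline
$\ell_2$ & $n$ & $O(\sqrt n\log n)$ \cite{BFT24} & $\Theta(\sqrt n)$\\ \hline
$\ell_2$ & $n,\Phi$ & $O(\log n\sqrt{\log\Phi})$ \cite{BFT24} & $\Theta(\log n\sqrt{\log\Phi/\log\log n})$\\ \hline
$\ell_2$ & $\ddim,\Phi$ & $O(\ddim\sqrt{\log\Phi})$ \cite{BFT24} & $\Theta(\ddim\sqrt{\log(\Phi/\ddim)})$\\ \hline\hline
Ultrametric & $n$ & $O(n\log n)$ \cite{BFU20} & $\Theta(n)$\\ \hline
Ultrametric & $n,\Phi$ & $O(\log n\log\Phi)$ \cite{IMSZ10,BFU20} & $\Theta(\log n\log\Phi/\log\log n)$\\ \hline
Ultrametric & $\ddim,\Phi$ & $O(\ddim\log\Phi)$ \cite{BFT24} & $\Theta(\ddim\log(\Phi/\ddim))$\\ \hline
\end{tabular}
\caption{\small Worst-case distortion when only the listed parameters are bounded. The $\ell_2$ embeddings are deterministic, and the ultrametric embeddings are dominating and stochastic. The rows for $n,\Phi$ assume $\log n\le\Phi\le2^{n^{1-\eps}}$ for a fixed $\eps>0$. The rows for $\ddim,\Phi$ assume $\Phi\ge2\,\ddim$ and that $\ddim$ is at least a universal constant.}
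\label{tab:results}
\end{table}

We start with the Euclidean embedding.

\begin{restatable}{theorem}{ThmEuclid}\label{thm:Euclid}
There is a deterministic online embedding into $\ell_2$, using no prior knowledge, that never decreases a distance and has distortion $O(m\sqrt\kappa)$ on every $(n,\Phi,\ddim)$-sequence. In particular, its distortion is
\[
O(\sqrt n)\qquad\text{and}\qquad O\bigg(\sqrt{\ddim\cdot\log n\cdot\frac{\log\Phi}{\log(2\,\ddim)}}\bigg).
\]
For every $1<p<\infty$ there is such an embedding into $L_p$ with distortion $O_p(m\,\kappa^{1/\max\{p,2\}})$.
\end{restatable}

When $\Phi$ is polynomial in $\ddim$, this recovers online the offline bound $O(\sqrt{\ddim\cdot\log n})$ of \cite{KLMN05}. The same method applies to ultrametrics.

\begin{restatable}{theorem}{ThmHST}\label{thm:HST}
There is a dominating stochastic online embedding into ultrametrics (2-HSTs), using no prior knowledge, with expected distortion $O(m\kappa)$ on every $(n,\Phi,\ddim)$-sequence. In particular, its expected distortion is $O(n)$, and for $n\ge4$ it is $O(\log n\log\Phi/\log\log n)$.
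\end{restatable}

Bhore et al.\ used their ultrametric embedding to maintain a minimum-weight perfect matching with recourse $O(\log\Phi)$. Theorem~\ref{thm:HST} lowers their competitive ratio from $O(\ddim\cdot\log\Phi)$ to $O(m\kappa)$; see Corollary~\ref{cor:matching}. Our last theorem shows that both embeddings are optimal.

\begin{restatable}{theorem}{ThmLB}\label{thm:LB}
There is a universal constant $d_0$ such that the following holds for all $n\ge2$, $\Phi\ge2$, and $\ddim\ge d_0$, even if these values are known in advance. In the worst case over $(n,\Phi,\ddim)$-sequences:
\begin{enumerate}[label=(\alph*)]
\item every deterministic online embedding into $L_p$, $1<p<\infty$, has distortion $\Omega_p(m\,\kappa^{1/\max\{p,2\}})$;
\item every stochastic online embedding into $\ell_2$ that is dominating, or is non-expansive, has expected distortion $\Omega(m\sqrt\kappa)$;
\item every dominating stochastic online embedding into ultrametrics has expected distortion $\Omega(m\kappa)$.
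\end{enumerate}
\end{restatable}

Both questions of \cite{BFT24} therefore have negative answers. If $n$ is unrestricted and $\Phi\ge\ddim^2$, the bound $O(\ddim\sqrt{\log\Phi})$ cannot be improved at all. Moreover, dominating stochastic embeddings into $\ell_2$ gain at most a constant factor over deterministic ones in the worst case.

\subsection{Technical Ideas}

\smallskip\noindent\textbf{Measured Descent, Online.}
The embeddings of \cite{BFT24} pay $\ddim$ in each scale. Offline, one can instead pay the local growth rate $\log(|B(x,Cr)|/|B(x,r)|)$ in scale $r$, and these payments telescope. This idea underlies the tree embedding of \cite{FRT04} and the measured descent of \cite{KLMN05}. Online, the size of a ball depends on when it is measured, and two nearby points may arrive at very different times.

We let each point $x$ \emph{look back}. For a random radius $r$, it measures its balls at the first time that any point came within distance $r$ of $x$. The resulting counts are monotone in $r$, and replacing $x$ by $y$ only shifts $r$ by $d_X(x,y)$. After rounding, nearby points are therefore likely to obtain the same counts, and we use the rounded counts as a label. Points with a common label form a set whose growth rate can be read from the label, whenever they arrived. Each such set is handled by a standard single-scale construction.

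The counts telescope only over scales that share a look-back radius. Sharing it across $K$ consecutive scales makes the labels less stable by a factor of $2^K$. Where the growth rate is $m$, we can afford $K=\Theta(\log m)$. We thus pay for one telescoping sum per $\Theta(\log m)$ scales, which explains the third term of $\kappa$.

\smallskip\noindent\textbf{An Expander in Every Scale.}
The lower bounds for diamond and Laakso graphs \cite{NR03,GKL03} increase the squared stretch of some edge by a constant in each scale. They become online lower bounds when only one edge is refined at a time \cite{NR20,BFT24}. Jaffe, Lee, and Moharrami \cite{JLM11} recursively replace edges by expanders, and Bartal et al.\ \cite{BFU20} use a related recursion for trees. An expander on $2^m$ vertices increases the squared stretch by $\Omega(m^2)$, but it occupies $\Theta(\log m)$ scales. We overlay $K$ rescaled expanders in an $\ell_\infty$ product. This gains $\Omega(m^2)$ in each of $K$ consecutive scales, while the doubling dimension remains $O(m)$.

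The slopes of the embedding along a randomly bisected geodesic form a martingale. For dominating stochastic embeddings we need its first moment, which orthogonality of increments does not control. We use a truncated quadratic potential, in the spirit of Burkholder's weak-type inequality for the square function \cite{Bur66}.

\subsection{Related Work}

\noindent\textbf{Other Online Models.}
Coester and Huang \cite{CH26} allow embedded distances to decrease over time, and obtain expected distortion $O(\log^2n)$ into HSTs when $n$ is known. In our model distances never change. Licht, Newman, and Rabinovich \cite{LNR26} study deterministic online embeddings into Euclidean spaces of constant dimension. We do not restrict the dimension.

\smallskip\noindent\textbf{Offline Embeddings of Doubling Metrics.}
The bound $O(\sqrt{\ddim\cdot\log n})$ of \cite{KLMN05} is tight by \cite{JLM11}. In terms of the aspect ratio, the examples of \cite{JLM11} already force a nearly linear dependence on $\ddim$. They lose a factor of $\sqrt{\log\ddim}$, for the reason described above, and our product construction removes this loss.

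\section{Preliminaries}

\paragraph{Ultrametrics.}
An ultrametric satisfies $d(x,z)\le\max\{d(x,y),d(y,z)\}$. If all its nonzero distances are powers of two, it is a 2-HST: its points are the leaves of a rooted tree, distances are labels of least common ancestors, and labels drop by a factor of at least $2$ along each edge. We use the classical fact that finite ultrametrics embed isometrically into $\ell_2$.

\paragraph{Doubling Dimension and Parameters.}
Balls $B(x,r)$ are closed. A space has doubling dimension at most $\ddim$ if each ball can be covered by at most $2^{\ddim}$ balls of half its radius. In Sections~\ref{sec:labels}--\ref{sec:Euclid}, $X$ is an $(n,\Phi,\ddim)$-sequence with minimum distance $d_{\min}$, and $X_t=\{x_1,\dots,x_t\}$. The quantities in \eqref{eq:params} appear only in the analysis. We have $k,h,m\ge1$, and
\begin{equation}\label{eq:kappa}
\kappa\ \ge\ \frac{k}{\log(2m)}\ \ge\ \frac12 .
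\end{equation}
The first inequality follows from $h\ge m$ and $(1+\log\frac\Phi m)(1+\log m)\ge\log\Phi$. For the second, either $k=n$ and $m=1$, or $k=\log\Phi\ge\max\{1,\log m\}$.

\paragraph{Online Nets.}
We use the hierarchical nets of \cite[Lemma~2]{BFT24}.

\begin{lemma}[\cite{BFT24}]\label{lem:nets}
One can maintain sets $N_i\subseteq X$, $i\in\Z$, deciding the memberships of each point on arrival, such that $N_{i+1}\subseteq N_i$, distinct points of $N_i$ are at distance greater than $2^i$, and each $x_t$ is at distance less than $2^{i+1}$ from $N_i\cap X_t$.
\end{lemma}

Let $n_i=|N_i\setminus N_{i+8}|$, and call scale $i$ \emph{active} if $n_i>0$. Note that $N_i=\{x_1\}$ if $2^i\ge\diam(X)$, and $N_i=X$ if $2^{i+1}\le d_{\min}$. Hence
\begin{equation}\label{eq:active}
\sum_i n_i\le8n,\qquad\text{and}\qquad 2^{-9}d_{\min}<2^i<\diam(X)\ \text{ for every active } i.
\end{equation}
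In particular, there are $O(k)$ active scales.

\section{Online Measured Descent}\label{sec:labels}

\subsection{Look-Back Counts}

For $x\in X$ and $r>0$, let $t(x,r)=\min\{t: d_X(x,x_t)\le r\}$. For integers $b\ge a+2$ and for $u\in(0,1]$, define
\[
S_{a,b}(x,u)=N_a\cap X_{t(x,\,u2^a)}\cap B(x,\,2^b-u2^a),\qquad V_{a,b}(x,u)=\log|S_{a,b}(x,u)|.
\]
Since $t(x,r)$ is at most the arrival time of $x$, these are known for all $u$ when $x$ arrives. By Lemma~\ref{lem:nets}, $N_a\cap X_{t(x,u2^a)}$ has a point within distance $3\cdot2^a$ of $x$, so $S_{a,b}(x,u)$ is nonempty. Moreover,
\begin{equation}\label{eq:Vbounds}
0\le V_{a,b}\le V_{a,b+1},\qquad V_{a,b}\le\log\big(1+|N_a\setminus N_{b+1}|\big),\qquad V_{a,a+7}\le8\,\ddim .
\end{equation}
Indeed, a ball of radius $2^b$ contains at most one point of $N_{b+1}$. A ball of radius $2^{a+7}$ is covered by at most $2^{8\,\ddim}$ balls of radius $2^{a-1}$, each containing at most one point of $N_a$.

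From now on, $\Pr_u$ and $\E_u$ refer to a uniformly random $u\in(0,1]$.

\begin{claim}\label{clm:stable}
Let $\psi$ be a nondecreasing function that takes at most $M+1$ values on the range of $V_{a,b}$. Then for all $x,y\in X$,
\[
\Pr_u\big[\psi(V_{a,b}(x,u))\ne\psi(V_{a,b}(y,u))\big]\le M\cdot d_X(x,y)/2^a .
\]
\end{claim}
\begin{proof}
If $r'\ge r+d_X(x,y)$, then $t(y,r')\le t(x,r)$ and $B(y,2^b-r')\subseteq B(x,2^b-r)$. Thus
\[
S_{a,b}(y,u')\subseteq S_{a,b}(x,u)\qquad\text{whenever } u'\ge u+d_X(x,y)/2^a .
\]
Fix a value $v$ of $\psi$. The case $y=x$ shows that $\{u:\psi(V_{a,b}(x,u))\ge v\}$ is an initial segment of $(0,1]$. The general case shows that the lengths of the segments for $x$ and $y$ differ by at most $d_X(x,y)/2^a$. Sum over all values $v$ except the smallest.
\end{proof}

The next claim compares counts that were taken at different times.

\begin{claim}\label{clm:latest}
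Let $a\le i$, let $Z\subseteq X$ be a nonempty set with pairwise distances in $(2^{i+3},2^{i+6}]$, and choose any $u_y\in(0,1]$ for each $y\in Z$. Then some $z\in Z$ satisfies
\[
\sum_{y\in Z}2^{V_{a,i+2}(y,u_y)}\le2^{V_{a,i+7}(z,u_z)} .
\]
\end{claim}
\begin{proof}
Let $z\in Z$ maximize $t(z,u_z2^a)$. The sets $S_{a,i+2}(y,u_y)$ are pairwise disjoint. Each is contained in $S_{a,i+7}(z,u_z)$, by the choice of $z$ and because $2^{i+6}+2^{i+2}\le2^{i+7}-2^a$.
\end{proof}

\subsection{Labels}

For an integer $j\ge1$, let $K_j$ be the largest power of two that is at most $j$, and let
\[
q_j=4^j/j,\qquad \psi_j(v)=\min\{\lfloor v/q_j\rfloor,\ j^2\}.
\]
We define the \emph{label} $\lab_i(x,u)$ of $x$ in scale $i$. If $V_{i,i+7}(x,u)=0$, the label is $\bot$, and its \emph{type} is $0$. Otherwise its type is the least $j\ge1$ with $V_{i,i+7}(x,u)\le4^j$, and
\[
\lab_i(x,u)=\big(j,\ \psi_j(V_{a,i+2}(x,u)),\ \psi_j(V_{a,i+7}(x,u))\big),\qquad\text{where } a=K_j\lfloor i/K_j\rfloor .
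\]
In words, we cut the scales into windows of length $K_j$, and take both the net and the look-back radius from the bottom of the window containing $i$. A label of type $j$ has the form $(j,\alpha,\beta)$ with $0\le\alpha\le\beta\le j^2$, so there are at most $4j^4$ of them. The \emph{growth rate} of a label is given by $g(\bot)=0$ and
\[
g(j,\alpha,\beta)=\begin{cases}4^j&\text{if }\beta=j^2,\\ \min\{4^j,\ (\beta-\alpha+1)\,q_j\}&\text{otherwise.}\end{cases}
\]
Note that $g(\lambda)\ge1$ for $\lambda\ne\bot$. Let
\[
Y_{i,\lambda}=\{x\in X:\lab_i(x,u)=\lambda\text{ for some }u\in(0,1]\}.
\]
These sets are deterministic, they may overlap, and membership is known on arrival.

\begin{lemma}\label{lem:sparse}
Every $Z\subseteq Y_{i,\lambda}$ with pairwise distances in $(2^{i+3},2^{i+6}]$ has at most $2^{g(\lambda)}$ points.
\end{lemma}
\begin{proof}
For each $y\in Z$, choose $u_y$ with $\lab_i(y,u_y)=\lambda$. Claim~\ref{clm:latest} with $a=i$ gives $|Z|\le1$ if $\lambda=\bot$, and $|Z|\le2^{4^j}$ if $\lambda$ has type $j\ge1$. If $\lambda=(j,\alpha,\beta)$ with $\beta<j^2$, the same claim with $a=K_j\lfloor i/K_j\rfloor$ gives $|Z|\cdot2^{\alpha q_j}\le2^{(\beta+1)q_j}$.
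\end{proof}

Let $J_i$ be the largest type of $\lab_i(x,u)$ over all $x$ and $u$. A label of type $j\ge1$ satisfies $4^j\le4V_{i,i+7}(x,u)$. By \eqref{eq:Vbounds}, $J_i=0$ in inactive scales, and in active scales
\begin{equation}\label{eq:J}
4^{J_i}\le\min\{4\log(1+n_i),\ 32\,\ddim\}.
\end{equation}

\begin{lemma}\label{lem:change}
For all $x,y\in X$, we have $\Pr_u[\lab_i(x,u)\ne\lab_i(y,u)]\le3J_i^22^{J_i}\cdot d_X(x,y)/2^i$.
\end{lemma}
\begin{proof}
Let $\delta=d_X(x,y)$. By Claim~\ref{clm:stable}, the types differ with probability at most $J_i\delta/2^i$. Fix $1\le j\le J_i$, and let $a=K_j\lfloor i/K_j\rfloor\ge i-j+1$. The probability that $x$ and $y$ disagree on $\psi_j(V_{a,i+2})$ or on $\psi_j(V_{a,i+7})$ is at most $2j^2\delta/2^a\le j^22^j\delta/2^i$. A union bound finishes the proof.
\end{proof}

\subsection{Summing over Scales}

We first show that growth rates telescope inside a window.

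\begin{claim}\label{clm:window}
Fix $x$, $u$, a power of two $K\ge1$, and a multiple $a$ of $K$. Let $I$ be the set of scales $i\in[a,a+K)$ in which the type of $\lab_i(x,u)$ lies in $[K,2K)$. Then
\[
\sum_{i\in I}g(\lab_i(x,u))\le13H,\qquad\text{where } H=\log\big(1+|N_a\setminus N_{a+K+7}|\big).
\]
\end{claim}
\begin{proof}
We omit the arguments $(x,u)$. By \eqref{eq:Vbounds}, both $V_{a,i+7}$ and $V_{i,i+7}$ are at most $H$ for $i\in[a,a+K)$. Let $i\in I$ have label $(j,\alpha,\beta)$. Then $K_j=K$ and $q_j\le4V_{i,i+7}/j\le4H/K$. If $\beta=j^2$, then $H\ge V_{a,i+7}\ge j4^j$, so $g(\lab_i)\le H/K$. Otherwise $\alpha\le\beta<j^2$, so $\beta q_j\le V_{a,i+7}$ and $\alpha q_j\ge V_{a,i+2}-q_j$. In both cases,
\[
g(\lab_i)\le V_{a,i+7}-V_{a,i+2}+8H/K .
\]
The right-hand side is nonnegative for every $i\in[a,a+K)$, and its sum over these $i$ is at most $5H+8H$.
\end{proof}

Set $\omega_i=J_i^52^{J_i}$. This will bound the cost of label changes in scale $i$. Both upper bounds rest on the following estimate.

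\begin{lemma}\label{lem:sum}
For every $p\ge1$, $x\in X$, $u\in(0,1]$, and $\delta\ge d_{\min}$,
\[
\sum_{i:\ 2^i>m\delta}\big(g(\lab_i(x,u))^p+\omega_i^p\big)=O_p(m^p\kappa).
\]
\end{lemma}
\begin{proof}
Only active scales contribute. By \eqref{eq:active}, they satisfy $m\delta<2^i<\Phi\delta$, and their number is
\begin{equation}\label{eq:count}
O\big(\min\{k,\ \log(2\Phi/m)\}\big).
\end{equation}
If $m=\Phi$ there are none, so assume that $m=\ddim$ or $m=h$.

Call a scale \emph{heavy} if $4^{J_i}>32m$, and \emph{light} otherwise. By \eqref{eq:J}, a heavy scale can exist only if $m=h$, and it satisfies $1+n_i>2^{8h}$. Both $g(\lab_i(x,u))$ and $\omega_i$ are $O(4^{J_i})=O(\log(1+n_i))$. Thus a heavy scale contributes $O_p(\sqrt{1+n_i})=O_p(n_i2^{-4h})$. All heavy scales together contribute $O_p(n2^{-h})=O_p(k)$, which is $O_p(m\kappa)$ by \eqref{eq:kappa}.

In a light scale, both $g(\lab_i(x,u))$ and $\omega_i$ are $O(m)$. It therefore suffices to treat $p=1$. Here $\omega_i=O(\sqrt m\log^5(2m))=O(m/\log(2m))$. Likewise, a label whose type satisfies $4^j\le\sqrt m$ has growth rate $O(m/\log(2m))$. Over the $O(k)$ active scales, these terms add up to $O(m\kappa)$, by \eqref{eq:kappa}.

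It remains to bound the sum $\Sigma$ of the growth rates whose type $j\ge1$ satisfies $\sqrt m<4^j\le32m$. By \eqref{eq:count}, $\Sigma=O(m\min\{k,\log(2\Phi/m)\})$. By the definition of $\kappa$, we only need to show
\begin{equation}\label{eq:third}
\Sigma=O\big(hk/\log(2m)\big).
\end{equation}
If $k=n$, then $h=m=1$, and we have already shown this. So let $k=\log\Phi$. The types in question are $\Theta(\log(2m))$. Hence they use $O(1)$ window lengths $K$, each of order $\log(2m)$. Fix one of them. By \eqref{eq:kappa}, $K=O(k)$, so by \eqref{eq:active} the active scales are covered by $W=\Theta(k/K)$ windows $[a,a+K)$. Each point lies in $N_a\setminus N_{a+K+7}$ for at most $8$ of these windows. By Claim~\ref{clm:window} and concavity, this value of $K$ contributes at most
\[
13\,W\log(1+8n/W)=O\Big(\frac kK\,(h+\log K)\Big)=O\Big(\frac{hk}{\log(2m)}\Big),
\]
where we used $m\le h$. This proves \eqref{eq:third}.
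\end{proof}

\subsection{A Single Scale with a Known Growth Rate}

Part~(a) of the next lemma is ball growing with truncated exponential radii \cite{Bar96}, as used online in \cite{IMSZ10,BFU20,BFT24}. Part~(b) is a deterministic analogue with explicit coordinates.

\begin{lemma}\label{lem:single}
Let $\Delta>0$ and $g\ge1$ be given. Suppose that the points of $Y$ arrive online, and that every subset of $Y$ with pairwise distances in $(\Delta,4\Delta]$ has at most $2^g$ points. Then one can construct online:
\begin{enumerate}[label=(\alph*)]
\item a random partition of $Y$ into clusters of diameter at most $4\Delta$, which separates any $x,y$ with probability at most $5g\,d_X(x,y)/\Delta$;
\item a deterministic map $\Gamma$ from $Y$ to unit vectors in $\ell_2$ with $\|\Gamma(x)-\Gamma(y)\|_2\le5g\,d_X(x,y)/\Delta$, such that $\Gamma(x)\perp\Gamma(y)$ whenever $d_X(x,y)>4\Delta$.
\end{enumerate}
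\end{lemma}
\begin{proof}
An arriving point becomes a \emph{center} if it is at distance greater than $\Delta$ from all earlier centers. Let $z_1,\dots,z_N$ be the centers, in order. Define a continuous nonincreasing function $\phi$ by $\phi(r)=1$ for $r\le\Delta$, $\phi(r)=0$ for $r\ge2\Delta$, and
\[
\phi(r)=\eta\cdot\big(2^{g(2-r/\Delta)}-1\big)\quad\text{for }\Delta\le r\le2\Delta,\qquad\text{where }\eta=\frac1{2^g-1}.
\]
Except at the two breakpoints,
\begin{equation}\label{eq:phi}
|\phi'|\le(g/\Delta)\cdot(\phi+\eta).
\end{equation}
Fix $x,y\in Y$ at distance $\delta$, and let $A$ be the set of indices of centers within distance $2\Delta$ of $x$ or $y$. By assumption $|A|\le2^{g+1}$, so $\eta|A|\le4$ and $\eta\sqrt{|A|}\le2$.

(a) Give the centers independent radii $R_s\in[\Delta,2\Delta]$ with $\Pr[R_s\ge r]=\phi(r)$. A point joins the first center whose ball contains it. Such a center exists once the point has arrived. Let $\phi_s=\max\{\phi(d_X(x,z_s)),\phi(d_X(y,z_s))\}$ be the probability that the $s$-th ball meets $\{x,y\}$. By \eqref{eq:phi}, it contains exactly one of the two points with probability at most $(g\delta/\Delta)(\phi_s+\eta)$. So they are separated with probability at most
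\[
\frac{g\delta}\Delta\sum_{s\in A}(\phi_s+\eta)\prod_{s'<s}(1-\phi_{s'})\le\frac{g\delta}\Delta\,(1+\eta|A|)\le\frac{5g\delta}\Delta .
\]

(b) Let $\theta_s(x)=\frac\pi2\phi(d_X(x,z_s))$, and let the $s$-th coordinate of $\Gamma(x)$ be
\[
\sin\theta_s(x)\prod_{s'<s}\cos\theta_{s'}(x).
\]
Once $x$ has arrived, some center has $\theta_s(x)=\pi/2$. All later coordinates of $\Gamma(x)$ vanish, so the map is online. The $s$-th coordinate vanishes outside $B(z_s,2\Delta)$, which gives the orthogonality.

For arbitrary angles $\theta_1,\dots,\theta_N$, let $C_s=\prod_{s'<s}\cos\theta_{s'}$ and $\Upsilon=(C_1\sin\theta_1,\dots,C_N\sin\theta_N,C_{N+1})$. These are spherical coordinates. By induction on $N$, $\Upsilon$ is a unit vector, and along any curve of angles $\|\dot\Upsilon\|_2^2=\sum_sC_s^2\dot\theta_s^2$. Consider the piecewise smooth curve
\[
\theta_s=\tfrac\pi2\,\phi\big((1-\tau)\,d_X(x,z_s)+\tau\,d_X(y,z_s)\big),\qquad 0\le\tau\le1 .
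\]
Along it, $\Upsilon$ moves from $(\Gamma(x),0)$ to $(\Gamma(y),0)$. In particular, $\Gamma(x)$ and $\Gamma(y)$ are unit vectors. For $s\notin A$ we have $\dot\theta_s=0$. For $s\in A$, \eqref{eq:phi} and $\phi\le\sin(\frac\pi2\phi)$ give $|\dot\theta_s|\le\frac\pi2(g\delta/\Delta)(\sin\theta_s+\eta)$. Since $\sum_sC_s^2\sin^2\theta_s\le1$,
\[
\|\dot\Upsilon\|_2\le\frac\pi2\cdot\frac{g\delta}\Delta\,\big(1+\eta\sqrt{|A|}\big)\le\frac{5g\delta}\Delta .
\]
Integrating over $\tau$ completes the proof.
\end{proof}

By Lemma~\ref{lem:sparse}, for each $\lambda\ne\bot$ we may apply Lemma~\ref{lem:single} to $Y_{i,\lambda}$, with $\Delta=2^{i+3}$ and $g=g(\lambda)$. Denote the resulting partition by $\cP_{i,\lambda}$ and the resulting map by $\Gamma_{i,\lambda}$.

\section{Online Embedding into Ultrametrics: Proof of Theorem~\ref{thm:HST}}

\ThmHST*

\begin{proof}
By Lemma~\ref{lem:sparse}, no two points of $Y_{i,\bot}$ have distance in $(2^{i+3},2^{i+6}]$. So being at distance at most $2^{i+3}$ is an equivalence relation on $Y_{i,\bot}$. Let $\cP_{i,\bot}$ be the partition into its classes.

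Sample one uniform $u\in(0,1]$, independently of the partitions $\cP_{i,\lambda}$. Two points share a cluster of $\cP_i$ if they have the same label $\lambda=\lab_i(\cdot,u)$ and share a cluster of $\cP_{i,\lambda}$. The clusters of $\cP_i$ have diameter at most $2^{i+5}$. If $2^i\ge\diam(X)$, all labels are $\bot$ and $\cP_i$ has a single cluster.

For $x\ne y$, set $d_U(x,y)=2^{i+6}$, where $i$ is the largest scale in which $\cP_i$ separates them. This value is fixed once both points have arrived. It is an ultrametric, since a partition that separates $x$ from $z$ separates one of them from $y$. It is dominating, since $x$ and $y$ share a cluster of $\cP_{i+1}$.

Let $\delta=d_X(x,y)$ and $2^i>m\delta$. Then $\cP_{i,\bot}$ does not separate $x$ from $y$. By Lemmas~\ref{lem:change} and~\ref{lem:single}(a),
\[
\Pr[\cP_i\text{ separates }x,y]\le\big(3\omega_i+\E_u[g(\lab_i(x,u))]\big)\cdot\delta/2^i .
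\]
Lemma~\ref{lem:sum} with $p=1$, together with \eqref{eq:kappa}, now gives
\[
\E[d_U(x,y)]\le\sum_{i:\,2^i\le m\delta}2^{i+6}+64\,\delta\sum_{i:\,2^i>m\delta}\big(3\omega_i+\E_u[g(\lab_i(x,u))]\big)=O(m\kappa)\cdot\delta .
\]

For the special cases, note that $m\kappa\le k\log(2n/k)=O(n)$. If $m\le\sqrt{\log n}$, then $m\kappa\le\sqrt{\log n}\cdot\log\Phi$. Otherwise $m\kappa\le hk/\log(2m)$. Either way, $m\kappa=O(\log n\log\Phi/\log\log n)$.
\end{proof}

\begin{corollary}\label{cor:matching}
For an $(n,\Phi,\ddim)$-sequence presented in pairs by an oblivious adversary, one can maintain a perfect matching whose expected weight is $O(m\kappa)$ times the minimum, deleting $O(\log\Phi)$ edges per pair.
\end{corollary}
\begin{proof}
The nonzero values of $d_U$ are powers of two in $[d_{\min},64\,\diam(X)]$, so the HST has height $O(\log\Phi)$. By \cite[Section~9.1]{BFT24}, a minimum-weight perfect matching in a growing HST can be maintained with recourse proportional to its height. The $d_X$-weight of this matching is at most its $d_U$-weight. This in turn is at most the $d_U$-weight of an optimal matching for $d_X$. Take expectations.
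\end{proof}

\section{Online Embedding into Euclidean Space: Proof of Theorem~\ref{thm:Euclid}}\label{sec:Euclid}

\ThmEuclid*

Instead of sampling a label, we use all labels at once, with weights close to the square roots of their probabilities. For a label $\lambda$ of type $j\ge1$, let
\[
\nu_{i,\lambda}(x)=\Pr_u[\lab_i(x,u)=\lambda],\qquad \eps_\lambda=\frac1{8j^3},\qquad w_{i,\lambda}(x)=\max\Big\{0,\sqrt{\nu_{i,\lambda}(x)}-\eps_\lambda\Big\}.
\]
If $w_{i,\lambda}(x)>0$, then $x\in Y_{i,\lambda}$. We can therefore define the orthogonal sums
\[
f_i(x)=2^i\bigoplus_{\lambda\ne\bot}w_{i,\lambda}(x)\,\Gamma_{i,\lambda}(x),\qquad f(x)=128\bigoplus_{i\in\Z}f_i(x),
\]
where a summand of weight zero is the zero vector. The vector $f(x)$ is determined when $x$ arrives. It has finite support, as $f_i=0$ in inactive scales.

\begin{claim}\label{clm:norm}
We have $\|f_i(x)\|_2\le2^i$ for all $x$, and $\|f_i(x)\|_2\ge2^{i-1}$ if $x\notin Y_{i,\bot}$.
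\end{claim}
\begin{proof}
The norm of $f_i(x)$ is $2^i$ times the norm of $w_i(x)=(w_{i,\lambda}(x))_{\lambda\ne\bot}$. The vector $(\sqrt{\nu_{i,\lambda}(x)})_{\lambda\ne\bot}$ has norm at most $1$, with equality if $x\notin Y_{i,\bot}$. It dominates $w_i(x)$ coordinatewise, and its squared distance from $w_i(x)$ is at most $\sum_\lambda\eps_\lambda^2\le\sum_{j\ge1}4j^4/(64j^6)<1/4$.
\end{proof}

\begin{claim}\label{clm:Lipschitz}
For all $x,y\in X$,
\[
\|f_i(x)-f_i(y)\|_2\le\Big(24\,\omega_i+\big(\E_u[g(\lab_i(x,u))^2]\big)^{1/2}\Big)\cdot d_X(x,y).
\]
\end{claim}
\begin{proof}
Let $\delta=d_X(x,y)$. The function $\nu\mapsto\max\{0,\sqrt\nu-\eps\}$ is $\frac1{2\eps}$-Lipschitz. By Lemma~\ref{lem:change},
\[
\|w_i(x)-w_i(y)\|_2\le4J_i^3\sum_\lambda|\nu_{i,\lambda}(x)-\nu_{i,\lambda}(y)|\le8J_i^3\Pr_u[\lab_i(x,u)\ne\lab_i(y,u)]\le\frac{24\,\omega_i\delta}{2^i}.
\]
For each $\lambda$,
\[
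\|w_{i,\lambda}(x)\Gamma_{i,\lambda}(x)-w_{i,\lambda}(y)\Gamma_{i,\lambda}(y)\|_2\le|w_{i,\lambda}(x)-w_{i,\lambda}(y)|+\sqrt{\nu_{i,\lambda}(x)}\cdot\frac{5g(\lambda)\delta}{2^{i+3}} .
\]
Indeed, if one of the weights is zero, the first term suffices. Otherwise both points lie in $Y_{i,\lambda}$, and Lemma~\ref{lem:single}(b) applies. Take the $\ell_2$ norm over $\lambda$ and multiply by $2^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Euclid}]
Let $\delta=d_X(x,y)>0$, and choose $i$ with $2^{i+5}<\delta\le2^{i+6}$. By Lemma~\ref{lem:sparse}, one of the two points, say $x$, is not in $Y_{i,\bot}$. By Lemma~\ref{lem:single}(b), $f_i(x)\perp f_i(y)$. Claim~\ref{clm:norm} gives
\begin{equation}\label{eq:contraction}
\|f_i(x)-f_i(y)\|_2\ge2^{i-1}\ge\delta/128 .
\end{equation}
Next, let $p\ge2$. Apply Claim~\ref{clm:norm} in the scales with $2^i\le m\delta$. In the other scales, apply Claim~\ref{clm:Lipschitz}, Jensen's inequality $(\E_u[g^2])^{p/2}\le\E_u[g^p]$, and Lemma~\ref{lem:sum}. We get
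\begin{equation}\label{eq:expansion}
\sum_i\|f_i(x)-f_i(y)\|_2^p\le\sum_{i:\,2^i\le m\delta}2^{(i+1)p}+O_p(m^p\kappa)\cdot\delta^p=O_p(m^p\kappa)\cdot\delta^p .
\end{equation}
With $p=2$, these inequalities show that $f$ never decreases a distance and has distortion $O(m\sqrt\kappa)$. The two special cases follow from $m^2\kappa\le k\log^2(2n/k)=O(n)$, and from $m^2\kappa\le hk\cdot m/\log(2m)$ with $m\le\ddim$.

Finally, $\ell_2$ embeds linearly and isometrically into $L_p$, via independent Gaussians. For $p\le2$, compose $f$ with such an embedding. For $p>2$, compose each $128f_i$ with a separate one, using disjoint supports for different scales, and add the results. The distortion bound then follows from \eqref{eq:contraction} and \eqref{eq:expansion}.
\end{proof}

\section{Lower Bounds for Online Embeddings: Proof of Theorem~\ref{thm:LB}}

\subsection{The Gadget}

There is a constant $\mu_0\ge6$ such that for every integer $\mu\ge\mu_0$, some simple $4$-regular graph $G$ on $2^\mu$ vertices has all nontrivial eigenvalues of its random walk matrix in $[-0.9,0.9]$ \cite{Fri08}. Its diameter is $O(\mu)$. Let $v,v'$ be the endpoints of a two-step random walk from a uniform vertex, and let $w,w'$ be independent uniform vertices. For every $F:V(G)\to L_p$,
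\begin{equation}\label{eq:Poincare}
\E\|F(v)-F(v')\|_p^p\ \ge\ \Omega_p(1)\cdot\E\|F(w)-F(w')\|_p^p .
\end{equation}
For $p=2$ this is the spectral gap of the two-step walk. For other $1<p<\infty$ it follows by Matou\v{s}ek's extrapolation \cite{Mat97}. A ball of radius $\mu/4$ has at most $4\cdot2^{\mu/2}\le2^{\mu-1}$ vertices, so
\begin{equation}\label{eq:far}
\Pr[d_G(w,w')\ge\mu/4]\ge1/2 .
\end{equation}

Fix a vertex $o$ of $G$, an integer $1\le K\le\mu$, and a power of two $M\ge2$ with $\diam(G)\le M=O(\mu)$. Let $T=4M2^K$. For $1\le i\le K$, obtain $G_i$ from $G$ by subdividing each edge into $2^i$ unit edges.

We define independent random walks $\gamma_i:\{0,\dots,T\}\to V(G_i)$. At multiples of $2^i$, the walk $\gamma_i$ is at a vertex of $G$. Between consecutive multiples, it either waits or crosses a subdivided edge at unit speed. During $[T/4,3T/4]$ it follows a simple random walk on $G$ from a uniform vertex. During $[0,T/4]$ it goes from $o$ to that vertex along a fixed shortest path and then waits. During $[3T/4,T]$ it returns to $o$ in the same way. There is enough time for this, as $T/4\ge M2^i$. Put
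\[
\gamma(\tau)=(\tau,\gamma_1(\tau),\dots,\gamma_K(\tau))\in\Z\times G_1\times\dots\times G_K .
\]
The \emph{gadget} $P$ is the set of all possible values of $\gamma(\tau)$, $0\le\tau\le T$. The distance between two points is the maximum of their distances in the $K+1$ coordinates. The \emph{terminals} of $P$ are $(0,o,\dots,o)$ and $(T,o,\dots,o)$.

Nonzero distances in $P$ are at least $1$, and $d(\gamma(\tau),\gamma(\tau'))=|\tau-\tau'|$. Thus each point lies on a geodesic between the terminals. For a given $\tau$, the position $\gamma_i(\tau)$ is determined by a vertex of $G$ and one of five moves. Hence $|P|\le(T+1)(5\cdot2^\mu)^K=2^{O(\mu K)}$. The doubling dimension is nevertheless only $O(\mu)$.

\begin{claim}\label{clm:gadgetDoubling}
For every $R>0$, a set $Z\subseteq P$ with pairwise distances in $(R/2,2R]$ has $2^{O(\mu)}$ points.
\end{claim}
\begin{proof}
We split each coordinate projection of $Z$ into pieces of diameter at most $R/2$. Then $|Z|$ is at most the product of the numbers of pieces. Four pieces suffice for the time coordinate. The diameter of $G_i$ is at most $(M+1)2^i$, so one piece suffices if $R/2^i\ge2(M+1)$. Otherwise, the projection lies in a ball of radius $2R$ in $G_i$. It therefore meets $2^{O(1+R/2^i)}$ subdivided edges, and four pieces suffice on each of them. The ratios $R/2^i$ that are below $2(M+1)$ form a geometric progression with sum $O(M)$. Thus $|Z|\le2^{O(K+M)}=2^{O(\mu)}$.
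\end{proof}

The next lemma says that every embedding bends $\gamma$ in each of the $K$ scales.

\begin{lemma}\label{lem:bend}
Let $1\le i\le K$, and let $\tau$ be a multiple of $2^i$ with $[\tau-2^i,\tau+2^i]\subseteq[T/4,3T/4]$. Let $f:P\to L_p$ be a map that decreases no distance, and put
\[
\xi=\frac{f(\gamma(\tau+2^i))-2f(\gamma(\tau))+f(\gamma(\tau-2^i))}{2^{i+1}} .
\]
Then $\E\|\xi\|_p^p=\Omega_p(\mu^p)$. If $p=2$, then also $\Pr[\|\xi\|_2\ge c\mu]\ge2c$, for a universal constant $c>0$.
\end{lemma}
\begin{proof}
Condition on all the walks except $\gamma_i$. For $w\in V(G)$, replace the $G_i$-coordinate of $\gamma(\tau+2^i)$ by $w$. The resulting point is in $P$, since $\gamma_i(\tau+2^i)$ is uniform and independent of the other walks. Let $F(w)$ be its image under $f$, divided by $2^i$. Then $\|F(w)-F(w')\|_p\ge d_G(w,w')$.

Let $v=\gamma_i(\tau+2^i)$, and let $v'$ be a fresh uniform neighbor of $\gamma_i(\tau)$ in $G$. Define $\xi'$ like $\xi$, with $v'$ in place of $v$. Then $\xi'$ and $\xi$ have the same distribution, $(v,v')$ is distributed as in \eqref{eq:Poincare}, and
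\[
\xi-\xi'=\tfrac12\big(F(v)-F(v')\big).
\]
By \eqref{eq:Poincare} and \eqref{eq:far}, $\E\|\xi-\xi'\|_p^p=\Omega_p(\mu^p)$. The first assertion follows from the triangle inequality.

Let $p=2$. The Gaussian kernel is positive semidefinite \cite{Sch38}, so some $\Psi:V(G)\to\ell_2$ satisfies
\[
\|\Psi(w)-\Psi(w')\|_2^2=1-\exp\big(-\|F(w)-F(w')\|_2^2/\mu^2\big).
\]
Let $D=\|F(v)-F(v')\|_2/\mu$. Applying \eqref{eq:Poincare} to $\Psi$ and using \eqref{eq:far}, we get
\[
\E[\min\{1,D^2\}]\ge\E[1-e^{-D^2}]\ge2c_0
\]
for a universal $c_0>0$. Hence $D^2\ge c_0$ with probability at least $c_0$. In that event, one of $\xi,\xi'$ has norm at least $\sqrt{c_0}\,\mu/4$. So $\Pr[\|\xi\|_2\ge\sqrt{c_0}\,\mu/4]\ge c_0/2$.
\end{proof}

\subsection{The Adversary}

The adversary plays $b$ rounds. Round $l$ has two steps.
\begin{enumerate}
\item Present, in a fixed order, a copy $P_l$ of $P$ with distances multiplied by $T^{b-l}$. For $l>1$, its terminals are identified with the pair selected in round $l-1$. The distance between an old point $x$ and a new point $y$ is the minimum of $d(x,e)+d(e,y)$ over the two terminals $e$.
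\item Sample a fresh path $\gamma$ in $P_l$. Starting with $[0,T]$, replace the current interval by its left or right half, according to a fair coin, until it has the form $[\tau,\tau+1]$. Select the pair $(\gamma(\tau),\gamma(\tau+1))$.
\end{enumerate}
The selected pair is at distance $T^{b-l}$, as are the terminals of $P_{l+1}$. So each gluing yields a metric that extends both of its parts.

\begin{claim}\label{clm:instance}
There is a universal $C\ge1$ such that $T\le C\mu2^K$, and every resulting sequence has at most $b2^{C\mu K}$ points, aspect ratio at most $T^b$, and doubling dimension at most $C\mu$.
\end{claim}
\begin{proof}
The first two bounds were established above. Distinct points of $P_1\cup\dots\cup P_l$ are at distance at least $T^{b-l}$. By backward induction on $l$, each $x\in P_l\cup\dots\cup P_b$ satisfies $d(e,x)+d(x,e')=d(e,e')$ for the terminals $e,e'$ of $P_l$. So this union has diameter at most $T^{b-l+1}$. This gives the aspect ratio.

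Let $Z$ have pairwise distances in $(R/2,2R]$. The copies with $T^{b-l}>2R$ together contain at most one point of $Z$. So do the copies with $T^{b-l+1}\le R/2$. As $T\ge4$, at most two copies remain, and Claim~\ref{clm:gadgetDoubling} gives $|Z|=2^{O(\mu)}$. Now take $Z$ to be a maximal subset of a ball of radius $R$ with pairwise distances greater than $R/2$. The balls of radius $R/2$ around $Z$ cover that ball.
\end{proof}

There are $\Lambda=b\log T$ halvings in total. After $s$ of them, the endpoints of the current interval give a pair $(y_s,z_s)$ at distance $\delta_s=2^{\Lambda-s}$. The last pair of a round is the first pair of the next round. Let $e_s$ be the point of the current path at which $(y_s,z_s)$ is halved next. Call step $s$ \emph{critical} if this halving takes the interval from length $2^{i+1}$ to length $2^i$, for some $1\le i\le K$. There are $Q=Kb$ critical steps.

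Fix a deterministic online embedding $f$ into a normed space, and put
\[
W_s=\frac{f(z_s)-f(y_s)}{\delta_s},\qquad \xi_s=\frac{f(z_s)-2f(e_s)+f(y_s)}{\delta_s}.
\]
The algorithm fixes $f$ on $P_l$ before the path and the coins of round $l$ are sampled. Therefore
\begin{equation}\label{eq:martingale}
W_{s+1}=W_s\pm\xi_s,\qquad\text{with a fair sign that is independent of }(W_s,\xi_s).
\end{equation}
At a critical step, the current interval is a uniform dyadic interval of length $2^{i+1}$, independent of $\gamma$. Since $2^{i+1}$ divides $T/4$, it lies in $[T/4,3T/4]$ with probability $1/2$. In that event, Lemma~\ref{lem:bend} applies to $\xi_s$ after rescaling $P_l$.

\subsection{Analysis}

\ThmLB*

\begin{proof}
We first prove the three bounds with $\mu$ in place of $m$ and $Q$ in place of $\kappa$. We choose $\mu$, $K$, and $b$ at the end.

\smallskip\noindent\textbf{Deterministic embeddings.}
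Let $q=\max\{p,2\}$. By Clarkson's inequality for $p\ge2$, and by \cite{BCL94} for $1<p\le2$, all $z,\xi\in L_p$ satisfy
\[
\tfrac12\big(\|z+\xi\|_p^q+\|z-\xi\|_p^q\big)\ge\|z\|_p^q+\min\{1,p-1\}\cdot\|\xi\|_p^q .
\]
Let $\varrho_l$ be the minimum of $\|f(x)-f(y)\|_p/d(x,y)$ over $P_1\cup\dots\cup P_l$. We may assume it is positive. Fix the outcomes of the rounds before round $l$. This determines $\varrho_l$ and the values of $f$ on $P_l$. Apply Lemma~\ref{lem:bend} to $f/\varrho_l$. By \eqref{eq:martingale}, round $l$ increases $\|W_s\|_p^q$ by $\Omega_p(K(\varrho_l\mu)^q)$ in expectation. Fix an outcome that achieves at least this increase, and continue. As $\varrho_l\ge\varrho_b$, we end with distortion at least $\|W_\Lambda\|_p/\varrho_b=\Omega_p(\mu Q^{1/q})$.

\smallskip\noindent\textbf{Non-expansive embeddings.}
We use the reduction from \cite{BFT24}. Regard the random vector $f(x)-f(x_1)$ as a single point in the Hilbert space of square-integrable $\ell_2$-valued random variables. This is a deterministic online embedding that increases no distance. By Jensen's inequality, its distortion is at most the expected distortion of $f$. Now apply the previous bound with $p=2$.

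\smallskip\noindent\textbf{Dominating embeddings into $\ell_2$.}
Fix the coins of the algorithm, so that $f$ is deterministic and decreases no distance. We show that $A=\E\|W_\Lambda\|_2=\Omega(\mu\sqrt Q)$, where the expectation is over the adversary. After averaging over the coins, some outcome of the adversary gives a fixed sequence and a fixed pair $(y_\Lambda,z_\Lambda)$ with this expected expansion.

Let $\sigma=c\mu$. By Lemma~\ref{lem:bend}, $\Pr[\|\xi_s\|_2\ge\sigma]\ge c$ at every critical step. Let $\rho=2A/c+\sigma$, and define
\[
U(z)=\begin{cases}\|z\|_2^2&\text{if }\|z\|_2\le\rho,\\ 2\rho\|z\|_2-\rho^2&\text{otherwise.}\end{cases}
\]
This function is convex, and $0\le U(z)\le2\rho\|z\|_2$. By \eqref{eq:martingale}, $\E\|W_s\|_2\le A$ for all $s$. By Markov's inequality, at a critical step we have both $\|W_s\|_2\le2A/c$ and $\|\xi_s\|_2\ge\sigma$ with probability at least $c/2$. In that event, let $\zeta=\sigma\xi_s/\|\xi_s\|_2$. The points $W_s\pm\zeta$ have norm at most $\rho$, so convexity gives
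\[
\tfrac12\big(U(W_s+\xi_s)+U(W_s-\xi_s)\big)\ge\tfrac12\big(U(W_s+\zeta)+U(W_s-\zeta)\big)=U(W_s)+\sigma^2 .
\]
In all other cases, the left-hand side is at least $U(W_s)$. Summing over the steps,
\[
\tfrac12\,Qc\sigma^2\le\E[U(W_\Lambda)]\le2\rho A=4A^2/c+2\sigma A .
\]
Hence $A\ge c\sigma\sqrt Q/8=\Omega(\mu\sqrt Q)$.

\smallskip\noindent\textbf{Dominating embeddings into ultrametrics.}
Again fix the coins of the algorithm, and let $d_U$ be its ultrametric. Apply Lemma~\ref{lem:bend} to an isometric embedding of $(P_l,d_U)$ into $\ell_2$. At a critical step $s$, with probability at least $c$, we get $d_U(y_s,e_s)+d_U(e_s,z_s)\ge\sigma\delta_s$. So $d_U(y_{s+1},z_{s+1})\ge\sigma\delta_{s+1}$ with probability at least $c/2$.

By the ultrametric inequality, at every later halving one of the two halves is at least as long in $d_U$ as the current pair. That half is chosen with conditional probability at least $1/2$, and $\log\delta_{s+1}$ halvings remain. Thus
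\[
\Pr\big[d_U(y_\Lambda,z_\Lambda)\ge\sigma\delta_{s+1}\big]\ge\frac c{2\delta_{s+1}}\qquad\text{for every critical }s.
\]
Integrate the tail probability over the disjoint intervals $(\sigma\delta_{s+1}/2,\ \sigma\delta_{s+1}]$. This gives $\E[d_U(y_\Lambda,z_\Lambda)]\ge Qc\sigma/4=\Omega(\mu Q)$, while $d(y_\Lambda,z_\Lambda)=1$. We fix an outcome of the adversary as before.

\smallskip\noindent\textbf{Choice of parameters.}
Let $d_0=C\mu_0$. We need an $(n,\Phi,\ddim)$-sequence with $\mu=\Omega(m)$ and $Q=\Omega(\kappa)$.

\emph{Case 1: $m<8C\mu_0$.} Take $\mu=\mu_0$, $K=1$, and $b=\lfloor\eps k\rfloor$. By Claim~\ref{clm:instance}, this is feasible for a small universal $\eps>0$. If $b\ge1$, then $Q=\Omega(k)=\Omega(\kappa)$. If $b=0$, then $m$ and $\kappa$ are bounded, and the theorem is trivial.

\emph{Case 2: $m\ge8C\mu_0$.} Then $h\ge m>2$, so $k=\log\Phi\ge\log m$. Take
\[
\mu=\Big\lfloor\frac m{8C}\Big\rfloor,\qquad K=\Big\lfloor\min\Big\{\mu,\ \log(2m),\ \log\frac{2\Phi}m,\ \frac hm\Big\}\Big\rfloor,\qquad b=\Big\lfloor\frac k{\log T}\Big\rfloor .
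\]
Then $\mu\ge\mu_0$, $1\le K\le\mu$, and $T\le(m/8)2^K\le\min\{m^2,\Phi\}$. Hence $b\ge1$ and $k/(4\log m)\le b\le k$. By Claim~\ref{clm:instance}, the doubling dimension is at most $m\le\ddim$, the aspect ratio is at most $T^b\le\Phi$, and the number of points is at most $k2^{h/8}\le k2^{h-1}=n$. Finally, since $\mu=\Omega(\log(2m))$ and $k\ge\log m$,
\[
Q=Kb=\Omega\Big(\frac k{\log m}\cdot\min\Big\{\log(2m),\ \log\frac{2\Phi}m,\ \frac hm\Big\}\Big)=\Omega(\kappa).\qedhere
\]
\end{proof}

\section{Conclusions}

We determined the online distortion into ultrametrics, and into $L_p$ for $1<p<\infty$, as a function of the number of points, the aspect ratio, and the doubling dimension. We end with three problems that our methods do not settle.

\begin{enumerate}
\item What is the optimal deterministic online distortion into $L_1$? The upper bound $O(m\sqrt\kappa)$ carries over, but our lower bound needs uniform convexity.
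\item Online orthogonalization places the first $n$ images of our Euclidean embedding in dimension $n-1$, as in \cite{BFT24}. Can a deterministic algorithm achieve distortion $O(\sqrt n)$ in dimension $o(n)$?
\item By Theorem~\ref{thm:LB}(c), Corollary~\ref{cor:matching} cannot be improved by lowering the worst-case distortion of the embedding. Does online minimum-weight perfect matching admit competitive ratio and recourse that are both polylogarithmic in $n$, regardless of $\Phi$?
\end{enumerate}

\end{document}
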